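\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\titre}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\ite}{\par\smallskip\noindent$\bullet$~}

\title{Realizers, stack triangulations and universal sets for convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of $\RR^3$ is universal for a family of triangulations if every member of the family is the boundary of a convex polytope with vertices in this subset. For straight-line drawings in the plane, Gordon recently proved that $n^{1+o(1)}$ points can accommodate all triangulations of size $n$. We show that no such theorem holds for polytopes: there is a constant $c>0$ such that every universal set has at least $n^{1+c}$ points. The bound holds already for stack triangulations, which are the triangulations associated with Kreweras intervals. In the other direction, realizers (Schnyder woods) provide a universal set of size $O(n^2)$. We deduce that the three coordinates attached to a realizer cannot be taken from an almost linear set of triples, and we extend the lower bound to stacked polytopes in every dimension $d\geq 3$.
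\end{abstract}

\section{Introduction}
A \emph{triangulation} is a simple planar map whose faces all have degree 3. A \emph{realizer} is a partition of its internal edges into three trees obeying a local rule introduced by Schnyder \cite{Sch89,Sch90}. Bernardi and Bonichon \cite{BB} related these objects to the three Catalan lattices. Under their bijection, the intervals of the Stanley lattice correspond to realizers, those of the Tamari lattice to triangulations, and those of the Kreweras lattice to \emph{stack triangulations}, which are built by repeatedly inserting a vertex of degree 3 in a face.

One of the main uses of realizers is to give coordinates to the vertices. Schnyder showed in this way that a grid with $O(n^2)$ points supports a straight-line drawing of every triangulation of size $n$ \cite{Sch90}; see also \cite{FPP}. How small such a \emph{universal} set can be is a classical question. Bannister, Cheng, Devanny and Eppstein \cite{BCDE} reduced the construction of universal sets to a problem about a Catalan family, the $213$-avoiding permutations. Using their reduction, Gordon \cite{Gordon} obtained universal sets of size $n^{1+o(1)}$. Linear lower bounds were obtained by counting stack triangulations \cite{Kurowski,CHK,SSS}, with the constant $1.293$ in \cite{SSS}.

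By Steinitz's theorem, a triangulation can also be drawn as the boundary of a convex polytope in $\RR^3$. Quantitative forms of this theorem have mostly been sought on the integer grid \cite{RRS,DS,PW}; in particular, Demaine and Schulz \cite{DS} realized stack triangulations on a grid of polynomial size. In this article we allow arbitrary point sets, as in the planar problem. We call $S\subset\RR^3$ \emph{universal} for a family of triangulations if each of them is the boundary complex of the convex hull of a subset of $S$. Let $u(n)$ (resp. $u_K(n)$) be the least size of a universal set for the triangulations (resp. stack triangulations) with $n$ internal vertices. A set of points has only one convex hull, but there are only exponentially many triangulations, so counting gives no more than a linear lower bound. In view of Gordon's theorem one might expect $u(n)=n^{1+o(1)}$. Our main result is that this is false.

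\begin{thm}\label{thm:main}
There is a constant $c>0$ such that, for all large $n$,
$$n^{1+c}~\leq~u_K(n)~\leq~u(n)~\leq~(n+1)(2n+3).$$
\end{thm}

Thus convexity in space is polynomially more expensive than planarity. The upper bound combines Schnyder's coordinates with the exponential embedding of Bayer and Sturmfels \cite{BS}, whose link with planar maps is developed in \cite{Miller}; we include a short proof but claim no novelty for it. To our knowledge the lower bound is new. The constant $c$ given by our proof is extremely small, and we do not determine the true exponent. We obtain no new bound for the planar problem.

The lower bound comes from a random stack triangulation of bounded size, the \emph{frame}, with $N$ marked faces. Each marked face needs its own region of space. We show that no distribution of points can be shared almost evenly among these regions, except for a very small proportion of frames. Substituting the frame into itself then multiplies the number of vertices by $N$ and the number of required points by $N+1$.

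The article is organized as follows. Section~\ref{sec:realizers} recalls the definitions and proves the upper bound. Section~\ref{sec:charts} describes what is seen when a polytope is projected from one of its edges. Section~\ref{sec:frame} introduces the frame and establishes its key property. In Section~\ref{sec:lower} we iterate the frame and prove the lower bound. Section~\ref{sec:further} gives the consequences for Schnyder coordinates and for higher dimensions.

\section{Triangulations, realizers and polytopes}\label{sec:realizers}
\titre{Realizations.}
The external vertices of a triangulation are denoted by $v_0,v_1,v_2$, and its \emph{size} is the number $n\geq1$ of internal vertices. It has $2n+1$ internal faces. A \emph{realization} of a triangulation $G$ is a convex polytope in $\RR^3$ whose boundary complex is isomorphic to $G$, external face included. We identify the vertices of $G$ with those of the polytope.

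\begin{lemma}\label{lem:cut}
Let $\Pi$ be a realization of $G$ and let $t$ be a cycle of length $3$ in $G$. The plane spanned by $t$ meets $\Pi$ exactly in the triangle bounded by $t$. If $t$ is not a face, this plane cuts $\Pi$ into two polytopes, which realize the two triangulations obtained by deleting the vertices on one side of $t$.
\end{lemma}

\begin{proof}
The section is a convex polygon. The three edges of $t$ are faces of $\Pi$, hence sides of this polygon, so the polygon is the triangle. If the plane supports $\Pi$, then $t$ is a face. Otherwise the two components of $\partial\Pi\setminus t$ lie on opposite sides of the plane. The facets of each half of $\Pi$ are then the triangle and the facets of $\Pi$ on the corresponding side of $t$.
\end{proof}

A stack triangulation of size less than $n$ can be extended to one of size $n$ by inserting vertices. By Lemma~\ref{lem:cut}, a universal set for the stack triangulations of size $n$ is therefore universal for the smaller ones as well.

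\titre{Schnyder labelings.}
A \emph{Schnyder labeling} of $G$ assigns a triple $(z_0,z_1,z_2)\in\ZZ^3$ to each vertex $z$ in such a way that:
\begin{equation}\label{eq:label}
\text{for every internal face $f$ and every vertex $z$, there is $i$ with $y_i<z_i$ for all vertices $y\neq z$ of $f$.}
\end{equation}
Realizers produce such labelings, by the following results of Schnyder \cite{Sch89,Sch90}. Every triangulation has a realizer $(T_0,T_1,T_2)$. The three paths joining an internal vertex $z$ to $v_0,v_1,v_2$ in these trees divide the internal faces into three non-empty regions $R_0(z),R_1(z),R_2(z)$, where $R_i(z)$ is opposite to $v_i$. If an internal vertex $y\neq z$ lies in the closure of $R_i(z)$, then $R_i(y)\subsetneq R_i(z)$.

Let $z_i$ be the number of faces in $R_i(z)$, and give $v_i$ the label whose $i$th entry is $2n+1$ and whose other entries are $0$. Then \eqref{eq:label} holds: for $z$ internal take $i$ such that $f\in R_i(z)$, and for $z=v_i$ take this index $i$. These labels are non-negative triples of sum $2n+1$, and there are $(n+1)(2n+3)$ such triples. The upper bound of Theorem~\ref{thm:main} thus follows from the next proposition.

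\begin{prop}\label{prop:lift}
For any Schnyder labeling of $G$, the points $(5^{z_0},5^{z_1},5^{z_2})$ are the vertices of a realization of~$G$.
\end{prop}

\begin{proof}
Let $f$ be an internal face. By \eqref{eq:label}, each vertex of $f$ is the strict maximum on $f$ of some coordinate. So we can name these vertices $f^0,f^1,f^2$ with $f^i$ maximizing coordinate $i$; let $m_i$ be this maximum. The matrix with entries $5^{f^k_i-m_i}$ is $I+E$, where $E$ has zero diagonal and entries in $[0,1/5]$. It is invertible, and the solution of $(I+E)\lambda=(1,1,1)^T$ satisfies $|\lambda_i|\leq5/3$, hence $\lambda_i\geq1/3$.

The linear form $p\mapsto\sum_i\lambda_i5^{-m_i}p_i$ equals $1$ at the three points of $f$. By \eqref{eq:label} it is at least $5/3$ at all the other points. Hence each of the $2n+1$ internal faces spans a facet of the convex hull. Each external edge lies in only one of these facets, and a polytope with $n+3$ vertices has at most $2n+2$ facets. So there is exactly one more facet, namely $v_0v_1v_2$.
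\end{proof}

\section{Charts and spindles}\label{sec:charts}
\titre{The chart at an edge.}
Let $\Pi$ be a realization, let $e=uv$ be an edge and let $o$ be its midpoint. Choose independent affine functions $\xi,\eta,\zeta$ vanishing at $o$, such that $\xi$ and $\eta$ vanish on $e$, $\xi>0$ on $\Pi\setminus e$, and $\zeta(u)>0$. The \emph{chart at $e$} is the map
$$p\mapsto(x(p),y(p))=\big(\eta(p)/\xi(p),\,\zeta(p)/\xi(p)\big).$$
It is a central projection from $o$. A ray from $o$ which enters the interior of $\Pi$ leaves it at exactly one point. Hence the chart sends $\partial\Pi$, minus the two facets containing $e$, homeomorphically onto an open vertical strip. We obtain a straight-line drawing in which $u$ is at infinity upward and $v$ is at infinity downward: the other edges at $u$ (resp. $v$) are upward (resp. downward) vertical half-lines.

Let $t$ be a cycle of length 3 which does not use $e$. Its \emph{inside} is the side not containing $e$. We denote by $\cone_e(t)$ the open cone with apex $o$ over the triangle spanned by $t$. It is an intersection of three open half-spaces. By Lemma~\ref{lem:cut}, it consists of the rays from $o$ through the inside of $t$. In particular, it contains the vertices inside $t$, and cycles with disjoint insides have disjoint cones.

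\titre{Spindles.}
Let $a_0uv$ be a face. A \emph{spindle} of length $k$ with \emph{poles} $u,v$ is built in this face by inserting vertices $a_1,\ldots,a_k$ of degree 3 in turn, $a_i$ being inserted in the face $a_{i-1}uv$. The triangles $a_{i-1}a_iu$ and $a_{i-1}a_iv$ are the \emph{$u$-face} and the \emph{$v$-face} of \emph{step} $i$. We keep these names when further vertices are inserted in them.

In the chart at $uv$, the two faces of step $i$ are the parts of the vertical strip between $x(a_{i-1})$ and $x(a_i)$ lying above and below the segment $a_{i-1}a_i$. Since these faces do not overlap, the sequence $x(a_i)$ is strictly monotone. We choose the sign of $\eta$ so that it increases. We record the consequence:
\begin{equation}\label{eq:slabs}
\text{in the chart at the edge joining the poles, the steps of a spindle are ordered by $x$.}
\end{equation}
This order does not depend on which of the two faces of a step is considered, and this is where we benefit from the third dimension.

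We also need to look at a spindle from outside. Suppose that a second spindle $b_0,b_1,\ldots$ is built in the $u$-face of step $i$ of the first one. Suppose that its poles are $u$ and $a$, where $\{a,b_0\}=\{a_{i-1},a_i\}$. We stay in the chart at $uv$, and for a point $p$ of this $u$-face we set
$$d(p)=|x(p)-x(a)|,\qquad s(p)=\frac{y(p)-y(a)}{d(p)}.$$

\begin{lemma}\label{lem:inner}
Let $p$ be in a face of step $j$ of the second spindle, and let $q$ be in a face of a later step. If $p$ is in the $u$-face, then $d(p)>d(q)$. If $p$ is in the $a$-face, then $s(p)<s(q)$. Moreover, if two points $p,q$ satisfy both $d(p)>d(q)$ and $s(p)<s(q)$, then the line through them passes strictly above $a$.
\end{lemma}

\begin{proof}
The triangle $b_jau$ is the region $\{0<d<d(b_j),\ s>s(b_j)\}$. It contains $q$, and $b_j$ lies in the triangle $b_{j-1}au$. So the $u$-face of step $j$ lies in $\{d>d(b_j)\}$ and its $a$-face lies in $\{s<s(b_j)\}$. Finally, the height of the line $pq$ at abscissa $x(a)$ is $y(a)+(s(q)-s(p))\,d(p)d(q)/(d(p)-d(q))$.
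\end{proof}

The same statement holds for a spindle built in a $v$-face, after changing the sign of $s$ and replacing ``above'' by ``below''.

\section{The random frame}\label{sec:frame}
Let $m$ be a large integer and let $N=4m^3$. All the constants implied by $O(\cdot)$ in this section and the next are absolute.

\begin{Def}
The \emph{frame} is the random stack triangulation obtained as follows. All the random choices are uniform and independent.
\begin{enumerate}
\item In the triangle $v_0v_1v_2$, build the \emph{outer spindle} $a_0=v_0,a_1,\ldots,a_{2m}$ with poles $v_1,v_2$. For $w=1,\ldots,m$, the steps $2w-1$ and $2w$ form the $w$th \emph{window}, and $a_{2w-1}$ is its \emph{middle vertex}.
\item Choose a \emph{type} $\tau\in\{1,2,3\}$ for each window. If $\tau$ is odd, select the $v_1$-face of its first step and the $v_2$-face of its second step. If $\tau$ is even, select the $v_2$-face of its first step and the $v_1$-face of its second step.
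\item In each selected face build an \emph{inner spindle}. Its poles are the middle vertex of the window and the pole $v_1$ or $v_2$ of the selected face. The first inner spindle of the window has length $\tau m^2$ and the second has length $(4-\tau)m^2$.
\item Group the steps of each inner spindle into \emph{blocks} of $m$ consecutive steps. For each block, toss a coin to choose one of the two poles, and \emph{mark} the face of this pole in each step of the block.
\end{enumerate}
\end{Def}

The frame has $N$ marked faces and $N+2m$ internal vertices. Consider a realization of it and a marked face $f$. Let $e=v_1v_2$, and let $e'$ be the edge joining the poles of the inner spindle containing $f$. The \emph{cell} of $f$ is $\cone_e(f)\cap\cone_{e'}(f)$. The cells are pairwise disjoint, and each is an intersection of six open half-spaces.

\begin{prop}\label{prop:frame}
The following holds for all large $m$. Let $X\subset\RR^3$ be a set of at most $N^7$ points. Let $\mu$ be a measure on $X$ of total weight at most $N+1$, in which each point has weight at most $1$. Call a realization of the frame \emph{balanced} if all of its cells, with at most one exception, have weight at least $1-1/N$. Then the probability that the frame has a balanced realization is at most $2^{-\sqrt m/2}$.
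\end{prop}

We prove this proposition in the remainder of the section. We first show that the coins force most lines through two points of an inner spindle to pass on a prescribed side of the middle vertex. We then show that these prescriptions cannot hold for all three types of a window.

The realization may depend on all the random choices. To deal with this we use the following bound \cite{Warren,PR}: a family of $k\geq2$ real polynomials of bounded degree in a bounded number of variables takes $k^{O(1)}$ sign vectors.

\titre{Orders and slices.}
Cells are open, and a small perturbation of the vertices of a realization is again a realization. So we need only consider balanced realizations and charts which are generic with respect to $X$. Then each of the functions $x,d,s$ of Section~\ref{sec:charts} is given, on the face where we use it, by a quotient of two affine functions, and this quotient is defined and injective on $X$. We call \emph{fractional} a linear order on $X$ induced by such a quotient. A fractional order is determined by the signs of $O(|X|^2)$ polynomials of degree at most 2 in the eight coefficients. Hence there are $m^{O(1)}$ fractional orders.

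Given a linearly ordered set $Y\subset X$, the \emph{slice} $Y[r,r')$ is the set of points of $Y$ whose predecessors in $Y$ have total weight in $[r,r')$. We write $Y\approx Y'$ if the symmetric difference of $Y$ and $Y'$ has weight $O(1)$.

Number the marked faces from $1$ to $N$, following the steps of the outer spindle and then those of each inner spindle. Given a balanced realization and $J\subset\{1,\ldots,N\}$, let $Z_J$ be the set of points of $X$ in the cells indexed by $J$. We have $\mu(Z_J)\geq|J|-2$. Applying this to the complement of $J$ as well, we get
\begin{equation}\label{eq:weights}
\big|\mu(Z_J)-|J|\big|\leq3\qquad\text{and}\qquad\mu\big(X\setminus Z_{\{1,\ldots,N\}}\big)\leq3.
\end{equation}

\begin{lemma}\label{lem:slice}
Let $J,J'$ be disjoint and let $Y\approx Z_{J\cup J'}$. If a linear order on $X$ puts $Z_J$ before $Z_{J'}$, then $Y[0,|J|)\approx Z_J$ and $Y[|J|,\infty)\approx Z_{J'}$ for this order.
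\end{lemma}

\begin{proof}
Cut $Y$ at a threshold separating $Z_J$ from $Z_{J'}$. The initial part $I$ satisfies $I\approx Z_J$, so it has weight $|J|+O(1)$ by \eqref{eq:weights}. The set $Y[0,|J|)$ is another initial part of $Y$ of weight $|J|+O(1)$, since points have weight at most 1. Hence $I\approx Y[0,|J|)$, and the second assertion follows by taking complements.
\end{proof}

From now on, the \emph{outer chart} is the chart at $v_1v_2$, and slices of $X$ refer to the order of its abscissa~$x$. Consider an inner spindle whose marked faces are indexed by $J=\{i+1,\ldots,i+l\}$, and let $Y=X[i,i+l)$. By \eqref{eq:slabs} for the outer spindle and Lemma~\ref{lem:slice}, we have $Y\approx Z_J$.

Let $a$ be the middle vertex of the window of this spindle. A pair $(p,q)\in Y^2$ is \emph{good} if $p\neq q$ and, in the outer chart, the line $pq$ passes strictly above $a$ when the spindle lies in a $v_1$-face, and strictly below $a$ when it lies in a $v_2$-face. Pairs are weighted by $\mu\otimes\mu$, so $Y^2$ has weight of order $m^4$.

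\begin{lemma}\label{lem:good}
Outside an event of probability $m^{O(1)}2^{-\sqrt m}$, the following holds. In every generic balanced realization and for every inner spindle, the pairs which are not good have total weight $O(m^{7/2})$.
\end{lemma}

\begin{proof}
We condition on the types and fix an inner spindle. A realization determines four fractional orders:
the order of $x$ in the outer chart; the order $\omega$ of the abscissa in the chart at the edge joining the poles of the inner spindle; the order $\alpha$ of decreasing $d$; and the order $\beta$ of increasing $s$. Here $d$ and $s$ are as in Lemma~\ref{lem:inner}.

\ite We first fix these four orders arbitrarily. They determine $Y$. Slice $Y$ according to $\omega$, and let $Y_j=Y[(j-1)m,jm)$ for $1\leq j\leq l/m$, the last slice being extended to the end of $Y$. Let $Y_{>j}$ be the union of the slices after $Y_j$. For $\gamma\in\{\alpha,\beta\}$, let $I_\gamma(j)$ be the weight of the pairs $(p,q)\in Y_j\times Y_{>j}$ such that $q$ precedes $p$ in the order $\gamma$. Call block $j$ \emph{twisted} if $I_\alpha(j)$ or $I_\beta(j)$ exceeds $m^{5/2}$. This notion depends on the orders but not on the coins.

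\ite We now show that a twisted block excludes one value of its coin. Suppose that a balanced realization induces the four orders. Let $B$ index the marked faces of block $j$, and let $B'$ index those of the later blocks of the spindle. By \eqref{eq:slabs} for the inner spindle and Lemma~\ref{lem:slice}, we have $Y_j\approx Z_B$ and $Y_{>j}\approx Z_{B'}$.

If the coin chose the pole $v_1$ or $v_2$, then $Z_B$ precedes $Z_{B'}$ in the order $\alpha$, by Lemma~\ref{lem:inner}. Every pair counted by $I_\alpha(j)$ then has $p\notin Z_B$ or $q\notin Z_{B'}$, so $I_\alpha(j)=O(\mu(Y))=O(m^2)$. If the coin chose the pole $a$, we get $I_\beta(j)=O(m^2)$ in the same way. For large $m$, this proves the claim.

\ite Consequently, if the four orders give at least $\sqrt m$ twisted blocks, the probability that some balanced realization induces them is at most $2^{-\sqrt m}$. We sum over the $2m$ inner spindles and the $m^{O(1)}$ quadruples of orders. Outside an event of the stated probability, every inner spindle has fewer than $\sqrt m$ twisted blocks in every generic balanced realization.

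\ite It remains to count pairs. By Lemma~\ref{lem:inner}, a pair is good if its points belong to $Z_J$, lie in different slices, and are ordered by both $\alpha$ and $\beta$ as their slices are. The pairs with a point outside $Z_J$ have weight $O(m^2)$. There are at most $3m$ slices, each of weight $O(m)$, so the pairs within one slice have weight $O(m^3)$. The other pairs which are not good have weight at most
$$2\sum_j\big(I_\alpha(j)+I_\beta(j)\big)\leq 12m\cdot m^{5/2}+\sqrt m\cdot O(m^3)=O(m^{7/2}).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frame}]
We can assume $\mu(X)\geq N-2$, since otherwise no realization is balanced. Fix a generic outer chart, that is, three affine functions $\xi,\eta,\zeta$. For $p\neq q$ in $X$, let $\ell_{pq}$ be the affine function of $x$ whose graph passes through the images of $p$ and $q$. Consider the $w$th window and let $i=4m^2(w-1)$. We define
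$$F=X[i,i+m^2),\qquad L=X[i+3m^2,i+4m^2).$$
For $\tau=1,2,3$, let $x_\tau^-$ and $x_\tau^+$ be the abscissas of the first points of $X[i+(\tau-\frac13)m^2,\infty)$ and $X[i+(\tau+\frac13)m^2,\infty)$ respectively. For large $m$, the intervals $[x_\tau^-,x_\tau^+]$ are disjoint and appear in the order of $\tau$.

We say that the type $\tau$ is \emph{admissible} for this window if more than two thirds of the weight of $F^2\times L^2$ consists of quadruples $(p,q,p',q')$ such that $p\neq q$, $p'\neq q'$ and
\begin{equation}\label{eq:adm}
(-1)^{\tau+1}(\ell_{pq}-\ell_{p'q'})\ \text{ is positive at $x_\tau^-$ or at $x_\tau^+$.}
\end{equation}
Admissibility depends on the chart but not on the random choices.

\ite \emph{Each window has a type which is not admissible.} Otherwise some quadruple would satisfy \eqref{eq:adm} for $\tau=1,2,3$. The affine function $\ell_{pq}-\ell_{p'q'}$ would be positive, negative and positive at three increasing abscissas, which is impossible.

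\ite \emph{Outside the event of Lemma~\ref{lem:good}, the type of each window is admissible for the outer chart of any generic balanced realization.} Let $\tau$ be the type and let $a$ be the middle vertex. By \eqref{eq:slabs} and \eqref{eq:weights}, the points $p\in X$ with $x(p)<x(a)$ have weight $i+\tau m^2+O(1)$. Hence $x_\tau^-<x(a)<x_\tau^+$.

The sets $F$ and $L$ have weight $m^2+O(1)$. They are contained in the sets $Y$ of the first and second inner spindle of the window, respectively. So both $(p,q)$ and $(p',q')$ are good for a proportion $1-O(m^{-1/2})$ of the quadruples. For such a quadruple we have $\ell_{pq}(x(a))>y(a)>\ell_{p'q'}(x(a))$ if $\tau$ is odd, and the reverse inequalities if $\tau$ is even. Thus the affine function in \eqref{eq:adm} is positive at $x(a)$, hence at one end of $[x_\tau^-,x_\tau^+]$.

\ite \emph{There are $m^{O(1)}$ possible tables of admissible types.} Indeed, the table for all the windows is determined by the signs of $x(p)-x(q)$ and of $\ell_{pq}(x(z))-\ell_{p'q'}(x(z))$, for $p,q,p',q',z\in X$. These are rational functions of bounded degree in the twelve coefficients of $\xi,\eta,\zeta$, so the bound on sign vectors applies to their numerators and denominators.

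\smallskip
For a fixed table, the $m$ random types are all admissible with probability at most $(2/3)^m$. Altogether, a balanced realization exists with probability at most $m^{O(1)}\big(2^{-\sqrt m}+(2/3)^m\big)$. This is less than $2^{-\sqrt m/2}$ for large $m$.
\end{proof}

\section{The lower bound}\label{sec:lower}
We define random stack triangulations $G_j$ with some \emph{marked vertices}. The triangulation $G_0$ has a single internal vertex, which is marked. The triangulation $G_{j+1}$ is obtained from a random frame by gluing a copy of $G_j$ in each marked face, the frame and the $N$ copies being independent. Its marked vertices are those of the copies. The size $n_j$ of $G_j$ satisfies $n_{j+1}+3\leq N(n_j+3)$, so $n_j\leq4N^j$.

We say that $G_j$ \emph{fits} in a set $S\subset\RR^3$ if it has a realization whose marked vertices belong to $S$. The other vertices may lie anywhere.

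\begin{thm}\label{thm:fit}
Let $m$ be a large enough constant and let $\pi=2^{-\sqrt m/3}$. For every $j\geq0$ and every $S\subset\RR^3$ with $|S|<(N+1)^j$, the probability that $G_j$ fits in $S$ is at most $\pi$.
\end{thm}

The frame has bounded size, so a union bound over all its positions relative to $S$ would be far too costly. We first replace $S$ by an object of bounded size. A plane \emph{crosses} a simplex if it meets the simplex without containing it. Matou\v{s}ek's partition theorem \cite{Mat} states that, for $2\leq k<|S|$, a finite set $S\subset\RR^3$ can be partitioned into classes of size between $k$ and $2k$, each contained in a relatively open simplex of dimension at most 3, so that every plane crosses $O((|S|/k)^{2/3})$ of these simplices.

\begin{lemma}\label{lem:containers}
Let $D\geq1$ and $|S|<(N+1)D$, with $m$ large. There exist a weighted set $(X,\mu)$ as in Proposition~\ref{prop:frame} and a family of $m^{O(1)}$ subsets of $S$, called \emph{containers}, with the following property. For every intersection $R$ of six open half-spaces, there is a container $R^+\supset S\cap R$ such that
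$$\mu(X\cap R)\geq|R^+|/D-1/N.$$
\end{lemma}

\begin{proof}
Let $\delta=1/(6N(N+1))$. We apply the partition theorem with $|S|/k$ a large constant times $\delta^{-3}$, or we take singletons if $S$ is too small for this. We obtain $O(N^6)$ classes, each of size at most $\max(1,\delta|S|)\leq D$. The classes whose simplex is crossed by a given plane contain at most $\delta|S|$ points in total. Let $X$ consist of one point from each class, weighted by the size of the class divided by $D$.

Let $R^+$ be the union of the classes whose simplex meets each of the six half-spaces. This set contains $S\cap R$. It is determined by the vertices of the simplices lying in each half-space, so it takes $m^{O(1)}$ values. A class in $R^+$ is contained in $R$ unless its simplex is crossed by one of the six planes. The crossed classes contain at most $6\delta|S|\leq D/N$ points, which gives the inequality.
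\end{proof}

(The idea of covering half-spaces by a few slightly larger containers appears in \cite{BKMS}.)

\begin{proof}[Proof of Theorem~\ref{thm:fit}]
We use induction on $j$. For $j=0$ the set $S$ is empty and the probability is $0$. Suppose that the statement holds for $j$. Let $D=(N+1)^j$ and $|S|<(N+1)D$, and apply Lemma~\ref{lem:containers}.

\ite Call one of the $N$ copies of $G_j$ \emph{small} if it fits in some container with fewer than $D$ points. The containers depend only on $S$. So the copies are small independently of one another, each with probability at most $m^{O(1)}\pi$ by the induction hypothesis. The probability that at least two copies are small is therefore at most $m^{O(1)}\pi^2$. This is at most $\pi/2$ when $m$ exceeds an absolute constant.

\ite Suppose that at most one copy is small and that $G_{j+1}$ fits in $S$. By Lemma~\ref{lem:cut}, the corresponding polytope can be cut into a realization of the frame and realizations of the $N$ copies. By Section~\ref{sec:charts}, the internal vertices of the copy glued in a marked face lie in the cell $R$ of this face. So this copy fits in $S\cap R$, hence in the container $R^+$. If the copy is not small, then $|R^+|\geq D$ and $\mu(X\cap R)\geq1-1/N$. Thus the realization of the frame is balanced.

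\smallskip
By Proposition~\ref{prop:frame}, the frame has a balanced realization with probability at most $2^{-\sqrt m/2}\leq\pi/2$. Hence $G_{j+1}$ fits in $S$ with probability at most $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound was proved in Section~\ref{sec:realizers}. Fix $m$ as in Theorem~\ref{thm:fit}, and define $c>0$ by $N^{1+2c}=N+1$. Let $S$ be universal for the stack triangulations of size $n$, and let $j$ be the largest integer with $4N^j\leq n$. Every outcome of $G_j$ is a stack triangulation of size at most $n$, so it fits in $S$. Since $\pi<1$, Theorem~\ref{thm:fit} gives
$$|S|\geq(N+1)^j\geq\Big(\frac{n}{4N}\Big)^{1+2c},$$
which exceeds $n^{1+c}$ for large $n$.
\end{proof}

\section{Schnyder coordinates and higher dimensions}\label{sec:further}
The planar drawings of \cite{BCDE,Gordon} are governed by two linear orders on the vertices, and for two orders an almost linear set of labels is enough. Theorem~\ref{thm:main} and Proposition~\ref{prop:lift} show at once that this is no longer so for the three coordinates of a realizer.

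\begin{cor}
Let $n$ be large. If every stack triangulation of size $n$ has a Schnyder labeling with labels in a set $\Sigma\subset\ZZ^3$, then $|\Sigma|\geq n^{1+c}$.
\end{cor}

A \emph{stacked $d$-polytope} is obtained from a $d$-simplex by repeatedly gluing a simplex on a facet. For $d=3$ these are the realizations of stack triangulations.

\begin{cor}
Let $d\geq3$ be fixed and let $n$ be large. If every stacked $d$-polytope with $n$ vertices is combinatorially equivalent to the convex hull of a subset of $S\subset\RR^d$, then $|S|\geq n^{1+c}$.
\end{cor}

\begin{proof}
The case $d=3$ is contained in the proof of Theorem~\ref{thm:main}, so let $d\geq4$. We can assume $|S|\leq n^2$. In this proof the implied constants may depend on $d$.

\ite Let $G$ be a stack triangulation of size $n-d$. Start from a $d$-simplex with a distinguished face $\sigma$ having $d-3$ vertices. Imitate the construction of $G$ by gluing a simplex on the facet $\sigma\cup f$ whenever a vertex is inserted in a face $f$. This gives a stacked $d$-polytope with $n$ vertices in which the link of $\sigma$ is $G$. Realize it with vertices in $S$ and take the quotient by the affine span of $\sigma$. The vertices outside $\sigma$ then span a pointed cone in $\RR^4$. For any linear form $\xi$ positive on these vertices, the section $\{\xi=1\}$ of the cone is a realization of $G$.

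There are $n^{O(1)}$ choices for $\sigma\subset S$ and for the subset $S'$ of $S$ on which $\xi$ is positive. For each choice, fix one such form and project $S'$ radially on $\{\xi=1\}$. We obtain $n^{O(1)}$ subsets of $\RR^3$, each with at most $|S|$ points, such that every $G$ has a realization with vertices in one of them.

\ite Let $t=\lceil C\log n\rceil$ with $C$ a large constant, and let $j$ be the largest integer with $t(4N^j+1)\leq n-d$. Take for $G$ a spindle of length $t$ with independent copies of $G_j$ glued in $t$ of its faces, completed to size $n-d$ by further insertions. By Lemma~\ref{lem:cut}, the $t$ copies all fit in one of the above sets. If $|S|<(N+1)^j$, Theorem~\ref{thm:fit} bounds the probability of this event by $n^{O(1)}\pi^t<1$, a contradiction. Hence $|S|\geq(N+1)^j=\Omega\big((n/\log n)^{1+2c}\big)$, which exceeds $n^{1+c}$ for large $n$.
\end{proof}

It remains open whether the quadratic bound given by realizers can be improved by a power of $n$, for all triangulations or just for the stack ones.

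\end{document}
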